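# Dissipative parametric resonance from the low-energy Hamiltonian of a 1D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parametric amplification of a phonon pair in the quantum Korteweg–de Vries Hamiltonian, which describes a 1D Bose gas at low energy, without assuming any form for the dissipation. When dispersion dominates over nonlinearity, we prove that the pair converges to the Gaussian state predicted by the phenomenological model that Micheli and Robertson tested numerically, with their damping rate and an explicit frequency shift. In the opposite regime, reached at long wavelengths for any repulsion, that model fails. We derive the non-Markovian equations that replace it, and their exact thresholds for growth and for nonseparability.

## 1. Introduction

A background that oscillates in time converts the fluctuations of a quantum field into correlated pairs of excitations. An elongated Bose gas with a modulated interaction strength realises this process with phonons [1]. Both the entanglement of the pairs [2] and their growth rate [3] have now been measured. Since phonons interact, one would like to know how much of the amplification and of the entanglement survives.

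Busch, Parentani and Robertson [4] addressed this question by adding a constant damping rate to the equations for the pair. Micheli and Robertson then computed such a rate from the golden rule [5]. In [6] they solved the model of [4] at resonance and found that, with this rate, it reproduces much of the behaviour of truncated Wigner simulations.

The model itself remains a postulate. It assumes that the damping has no memory, that it acts equally on populations and correlations, and that the accompanying noise stays thermal. Reading a separability threshold from it also requires the state to stay Gaussian. Other treatments of the driven gas neglect damping [7], insert a lifetime by hand [8], or use approximate closures and classical-field simulations [9,10]. Parametric oscillators with a prescribed memory kernel were studied in [11], and the recent mathematical analysis [12] concerns phonon damping without a drive. We know of no derivation of the damped, driven dynamics from the closed interacting system.

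Here we give such a derivation for the low-energy Hamiltonian of the gas. It is fully quantum, and holds to all orders in the gain and in the accumulated damping. It establishes all the above assumptions in the dispersive regime, and replaces them in a second regime where the damping is not exponential.

Sec. 2 recalls the model of [4,6] and the low-energy Hamiltonian. Sec. 3 states the main theorem and solves the resulting equations at resonance. Sec. 4 derives the new thresholds, and Sec. 5 discusses the limits of the analysis. The theorem is proved in the Appendix.

## 2. Review of previous results

### 2.1 The phenomenological model

A homogeneous and isotropic Gaussian state of the modes $\pm k$ is fixed by $n_k=\langle b_k^\dagger b_k\rangle$ and $c_k=\langle b_kb_{-k}\rangle$. It is nonseparable if and only if $\Delta_k=n_k-|c_k|<0$ [13]. For a non-Gaussian state this condition is only sufficient.

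Suppose that the speed of sound $c$ is modulated with amplitude $\delta c$ at a frequency $\omega_p$ close to $2\omega_k$. Without damping, $n_k$ grows at resonance at the rate $G=\omega_k\,\delta c/c$ for phononic $k$. The model of [4] is

$$
(\partial_t+\Gamma)(n_k-n_{\rm th})=G\,{\rm Re}\big[e^{-iRGt}c_k\big],\qquad
(\partial_t+\Gamma)c_k=G\,e^{iRGt}\big(n_k+\tfrac12\big). \tag{1}
$$

Here $RG=2\omega_k-\omega_p$, $n_{\rm th}$ is the thermal occupation, and the free phase of $c_k$ has been removed. For $k\xi\ll1$ the rate of [5] is

$$
\Gamma=\frac{3k_BT}{\hbar\rho_0\xi}, \tag{2}
$$

where $\rho_0$ is the density and $\xi=\hbar/mc$ the healing length. At $R=0$ the growth is exponential for $G>\Gamma$, and the state becomes nonseparable for $G>2n_{\rm th}\Gamma$ [4,6].

### 2.2 The low-energy Hamiltonian

On a ring of length $L$, define the right- and left-moving fields and their momenta by

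$$
u_\pm(x)=\frac1{\sqrt L}\sum_{q>0}\sqrt q\,\big(b_{\pm q}e^{\pm iqx}+{\rm h.c.}\big),\qquad P_\pm=\sum_{q>0}q\,b_{\pm q}^\dagger b_{\pm q}.
$$

For $k\xi\ll1$ and $k_BT\ll mc^2$ the two directions decouple at leading order. The gas is then described by the quantum Korteweg–de Vries (KdV) Hamiltonian [14]

$$
\frac H\hbar=\sum_\pm\Big[cP_\pm+D\sum_{q>0}q^3\,b_{\pm q}^\dagger b_{\pm q}+\frac\nu3\int_0^L:\!u_\pm^3\!:dx\Big]. \tag{3}
$$

At weak repulsion, $D=c\xi^2/8$ is the Bogoliubov dispersion and $\nu^2=9c^2\xi/32\rho_0$. The cubic term is the long-wavelength limit of the Beliaev–Landau vertex of [5].

At any repulsion, Eq. (3) holds at sufficiently long wavelengths and low temperatures, where the term in $D$ is negligible. It is then equivalent to free fermions of effective mass $m_*$, with $\nu=\sqrt{\pi/2}\,\hbar/m_*$ [15,16]. We shall use the parameters

$$
\theta=\frac{k_BT}{\hbar ck},\qquad \lambda=\frac{\nu}{Dk},\qquad \omega_*=\frac{\hbar k^2}{2m_*}=\frac{\nu k^2}{\sqrt{2\pi}}.
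$$

At weak repulsion $\lambda^2=18/[\rho_0\xi\,(k\xi)^2]$.

Let $P=P_++P_-$ and $\omega_k=ck+Dk^3$. We pass to a rotating frame by subtracting $\hbar\omega_kP/k$ from $H$. The resonant part of the modulation is

$$
\frac{V(t)}\hbar=\frac i2\big[G(t)\,b_k^\dagger b_{-k}^\dagger-{\rm h.c.}\big], \tag{4}
$$

where $G(t)=Ge^{i(2\omega_k-\omega_p)t}$ for a sinusoidal drive. Keeping a single pair is appropriate when $G\ll c/L$.

The initial state is the thermal state to leading order in the low-energy expansion,

$$
\varrho_{\rm th}\propto e^{-\hbar cP/k_BT},\qquad n_{\rm th}=\frac1{e^{1/\theta}-1}. \tag{5}
$$

It is Gaussian. It is also exactly stationary under the interacting Hamiltonian (3), which conserves $P$.

Equations (3)–(5) are our starting point. The limit $L\to\infty$ taken below means that $L$ exceeds both the wavelength and the distance travelled by a phonon *relative to sound* during the modulation. This is compatible with $G\ll c/L$, because that relative velocity is much smaller than $c$.

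## 3. Parametric amplification of interacting phonons

### 3.1 The limiting dynamics

We consider three regimes, each with its own function $K(t)$. In each, $\theta$ is fixed and $L\to\infty$ is taken first, with $kL/2\pi$ an integer.

**(A) Dispersive regime.** Here $\theta>0$ and $\lambda\to0$. Times and rates are measured in units of $\Gamma$, and

$$
K(t)=e^{-i\delta t-\Gamma|t|/2},\qquad \Gamma=\frac43\lambda^2\theta Dk^3,\qquad \delta=\frac{\lambda^2Dk^3}{3\pi}. \tag{6}
$$

**(B) Fermionic regime.** Here $\theta\ge0$ and $\lambda\to\infty$. Times and rates are measured in units of $\omega_*$, and

$$
K(t)=\frac{2\pi\theta\,\sin\omega_*t}{\sinh(2\pi\theta\,\omega_*t)}. \tag{7}
$$

Formulas at $\theta=0$ are understood as limits.

**(C) Zero temperature.** Here $\theta=0$ and $\lambda$ is fixed and arbitrary. Then $K(t)=(w,e^{-i\mathcal Lt}w)$, where the unit vector $w$ and the bounded operator $\mathcal L$ are given explicitly in App. A.1.

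**Theorem.** *In any of these regimes, fix a time $t$ and a continuous drive $G(\cdot)$ in the stated units. Evolve the state (5) with $H+V$. Then the reduced state of the modes $\pm k$ converges in trace norm to a Gaussian state, and $n_k$ and $c_k$ converge to its moments. The limit is the state of the operators $a_\pm(t)$ that solve*

$$
a_\pm(t)=a^0_\pm(t)+\frac12\int_0^tK(t-s)\,G(s)\,a_\mp^\dagger(s)\,ds. \tag{8}
$$

*Here $a^0_+$ and $a^0_-$ are independent centred Gaussian fields, each with*

$$
[a^0(t),a^{0\dagger}(s)]=K(t-s),\qquad\langle a^{0\dagger}(s)a^0(t)\rangle=n_{\rm th}K(t-s),\qquad\langle a^0(s)a^0(t)\rangle=0. \tag{9}
$$

The driven pair is thus determined by the equilibrium line shape $\mathcal S$, defined by $K(t)=\int\mathcal S(\omega)e^{-i\omega t}d\omega$. Since the limit is Gaussian, it is nonseparable exactly when $\Delta_k<0$.

The rate in (6) is that of [5], and (7) is the known density response of free fermions [16]. What the theorem adds is control of the many-body evolution, including the drive.

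The proof has two parts. We first construct an approximate solution of the undriven Heisenberg equation for $b_k$, in which the phonon is dressed by arbitrarily many other phonons. We then build the driven state from these operators. Since $\varrho_{\rm th}$ is Gaussian and stationary, all errors can be evaluated with Wick's theorem.

### 3.2 Recovering the phenomenological model

In regime (A), put $\zeta_\pm=(\partial_t+\Gamma/2+i\delta)a_\pm^0$. By (6) and (9), this is a white noise with commutator $\Gamma\delta(t-s)$ and occupation $n_{\rm th}$, uncorrelated with $a^0_\pm$ at earlier times. Differentiating (8) gives

$$
(\partial_t+\Gamma/2+i\delta)\,a_\pm=\tfrac12G(t)\,a_\mp^\dagger+\zeta_\pm .
$$

The moments therefore obey

$$
(\partial_t+\Gamma)(n_k-n_{\rm th})={\rm Re}\,[\overline{G(t)}\,c_k],\qquad(\partial_t+\Gamma+2i\delta)c_k=G(t)\big(n_k+\tfrac12\big).
$$

After removing the phase $e^{-2i\delta t}$ from $c_k$, these are Eqs. (1) at arbitrary detuning, with

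$$
RG=2(\omega_k+\delta)-\omega_p,\qquad\delta=\frac{3ck}{4\pi\rho_0\xi}=\frac{\Gamma}{4\pi\theta}.
$$

Inserting $D$ and $\lambda$ into (6) gives exactly the rate (2). The shift $\delta$ is independent of temperature, so resonance is set by the zero-temperature spectrum of (3), studied in [14].

### 3.3 An analytic solution at resonance

Suppose that the line is symmetric and the drive is tuned to its centre. We may then take $K$ real and even, and $G>0$ constant. The combinations $X_\pm=(a_+\pm a_-^\dagger)/\sqrt2$ decouple in (8), and their symmetrised variances are $n_k+\frac12\pm c_k$.

Define $r_\pm(t)$ through its Laplace transform,

$$
\hat r_\pm(z)=\frac{\hat K(z)}{1\mp G\hat K(z)/2}. \tag{10}
$$

Then $X_\pm(t)=X^0_\pm(t)\pm\frac G2\int_0^tr_\pm(s)X_\pm^0(t-s)\,ds$. Its variance is $(n_{\rm th}+\frac12)\int\mathcal S|\chi_\pm|^2d\omega$, where

$$
\chi_\pm(t,\omega)=e^{-i\omega t}\pm\frac G2\int_0^tr_\pm(s)\,e^{-i\omega(t-s)}ds .
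$$

We have $\partial_t\chi_\pm=-i\omega\chi_\pm\pm Gr_\pm/2$, and (10) gives $\int\mathcal S\chi_\pm\,d\omega=r_\pm$. Hence $\partial_t\int\mathcal S|\chi_\pm|^2d\omega=\pm Gr_\pm^2$, and

$$
n_k+\frac12\pm c_k=\Big(n_{\rm th}+\frac12\Big)\Big[1\pm G\int_0^tr_\pm(s)^2\,ds\Big]. \tag{11}
$$

For exponential damping $r_\pm=e^{-(\Gamma\mp G)t/2}$, and (11) reduces to the solution of [6]. For any symmetric line, it shows that $n_k$ increases and $\Delta_k$ decreases monotonically.

## 4. Asymptotic behaviours in the fermionic regime

The line shape corresponding to (7) is

$$
\mathcal S(\omega)=\frac1{4\omega_*}\Big[\tanh\frac{\omega+\omega_*}{4\theta\omega_*}-\tanh\frac{\omega-\omega_*}{4\theta\omega_*}\Big].
$$

It is even and non-increasing in $|\omega|$, with variance $\mu=\omega_*^2(1+4\pi^2\theta^2)/3$.

### 4.1 Growth and saturation

We show that the threshold for exponential growth is

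$$
G_c=\frac2{\pi\mathcal S(0)}=\frac{2\hbar k^2}{\pi m_*}\coth\frac{\hbar ck}{4k_BT}. \tag{12}
$$

The argument is the one familiar from Landau damping in oscillator ensembles [17].

For ${\rm Re}\,z>0$, ${\rm Re}\,\hat K$ is the Poisson integral of $\pi\mathcal S$, so $0\le{\rm Re}\,\hat K\le2/G_c$. If $G<G_c$, the denominator of $\hat r_+$ is therefore bounded away from zero. Since $K$ is square integrable, so is $r_+$, and $n_k$ saturates by (11).

For $G>G_c$, write $\mathcal S$ as a mixture of centred rectangular lines. A rectangle of half-width $a$ contributes $a^{-1}\arctan(a/z)$ to $\hat K$. This function decreases along the positive real axis, and its imaginary part has the sign of $-{\rm Im}\,z$. Consequently $G\hat K(z)=2$ has exactly one root with ${\rm Re}\,z>0$, which is real and simple. Calling it $\Lambda/2$, we have $n_k\propto e^{\Lambda t}$ at late times.

Expanding the denominator of (7) in exponentials expresses this condition through the digamma function $\psi$:

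$$
{\rm Im}\,\psi\Big(\frac12+\frac{\Lambda+2i\omega_*}{8\pi\theta\omega_*}\Big)=\frac{2\omega_*}G. \tag{13}
$$

At zero temperature,

$$
G_c=\frac{4\omega_*}\pi,\qquad\Lambda=2\omega_*\cot\frac{2\omega_*}G .
$$

A threshold therefore persists at $T=0$, where the rate (2) vanishes.

At large $G$, the expansion $\hat K=z^{-1}-\mu z^{-3}+\dots$ gives $\Lambda=G-4\mu/G+O(G^{-3})$. The reduction of the growth rate decreases with the drive, so no constant $\Gamma$ in (1) can reproduce it.

### 4.2 Nonseparability

Since $|1+G\hat K/2|\ge1$, the function $r_-$ is always square integrable. Letting $t\to\infty$ in $\chi_-$ gives

$$
\Delta_\infty+\frac12=\Big(n_{\rm th}+\frac12\Big)\mathcal V(G),\qquad
\mathcal V(G)=\int\frac{\mathcal S(\omega)\,d\omega}{|1+\frac G2\hat K(0^+-i\omega)|^2}. \tag{14}
$$

On the imaginary axis ${\rm Re}\,\hat K=\pi\mathcal S$, so $\mathcal V$ decreases strictly from 1 to 0. The pair thus becomes nonseparable if and only if $G>G_e$, where $G_e$ is the unique solution of

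$$
\mathcal V(G_e)=\tanh\frac1{2\theta}. \tag{15}
$$

At $T=0$ we have $G_e=0$, and (14) can be evaluated. Put $x=G/G_c$ and $\omega=\omega_*\tanh(y/2)$. Then

$$
\mathcal V=\int\frac{dy}{4\cosh^2(y/2)}\,\frac1{(1+x)^2+x^2y^2/\pi^2}=\frac{\psi'\big(1+\frac1{2x}\big)}{2x(1+x)}. \tag{16}
$$

At the growth threshold this equals $\pi^2/8-1\approx0.23$, whereas the model (1) gives $1/2$.

### 4.3 Comparison of thresholds

Let $\theta>0$. The function $1/\hat K(z)-z$ has non-negative real part for ${\rm Re}\,z>0$ and behaves as $\mu/z$ at infinity. It is therefore the Cauchy transform of a positive measure of mass $\mu$. Since $\hat K$ is continuous and non-zero on the imaginary axis, this measure is $\mathcal S\,d\omega/|\hat K|^2$. It follows from (14) that $G^2\mathcal V$ increases to $4\mu$ as $G\to\infty$.

Now let $\theta\to\infty$. In units of $\theta\omega_*$, the line tends to a fixed ${\rm sech}^2$ profile, and (15) forces $G_e\to\infty$. The bound $G^2\mathcal V\le4\mu$ and Fatou's lemma then give $G_e^2\sim8\theta\mu$. Combining this with (12) and $n_{\rm th}\sim\theta$ gives the last line of the table.

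| | Regime (A), as in [6] | Regime (B) |
|---|---|---|
| Growth threshold $G_c$ | $\Gamma$ | $(4\omega_*/\pi)\coth(1/4\theta)$ |
| Growth rate at large $G$ | $G-\Gamma$ | $G-4\mu/G$ |
| $G_e/G_c$ for $n_{\rm th}\gg1$ | $2n_{\rm th}$ | $\pi^2\sqrt{n_{\rm th}/24}$ |

Relative to the growth threshold, the drive needed to entangle a hot pair thus grows only as $\sqrt{n_{\rm th}}$ in regime (B).

## 5. Summary and conclusion

We have derived the damped parametric resonance of a phonon pair from the closed quantum dynamics (3)–(5). In the dispersive regime, the equations tested numerically in [6] become exact, and the state is Gaussian. In the fermionic regime they are replaced by (8), with the thresholds (12) and (15). At zero temperature, Eq. (8) holds throughout the crossover between the two.

The analysis has three limitations.

1. We take the low-energy Hamiltonian and the single-pair drive as given. The values $k\xi\gtrsim1$ simulated in [6] lie outside their range.
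2. We have not proved (8) at positive temperature and intermediate $\lambda$.
3. The limits are taken at fixed $\Gamma t$ or $\omega_*t$, so the thresholds are properties of the limiting dynamics. Corrections may dominate at later times. In particular, the late increase of $\Delta_k$ seen in [6,9] is absent from the limit (A), and must come from finite $\lambda$, $L$ or $k\xi$.

We end with a heuristic remark, which is not part of the theorem. Ref. [6] left open why early-time deviations appeared at $k\xi=1.0$ but not at $k\xi=0.84$. For $\theta\gg1$, second-order perturbation theory gives $1/\hat K=z+\frac\Gamma2(1+4iz/3Dk^3)^{-1/2}$. Using this in (8) yields

$$
\Lambda\approx G-\Gamma\,{\rm Re}\Big(1+\frac{2iG}{3Dk^3}\Big)^{-1/2}.
$$

Memory should therefore matter when $G$ is comparable to $Dk^3$. With $G$ inferred from the quoted $Gt_{\max}$ and $t_{\max}$, the factor multiplying $\Gamma$ is about 0.7 for the runs at $k\xi=1.0$. It is about 0.98 or more for the runs at $k\xi=0.84$ with $\Gamma/G\ge0.34$. This matches the reported trend.

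## Appendix: Proof of the theorem

We set $\hbar=k=1$ and work in the rotating frame. At finite $L$ the eigenspaces of $P$ are finite dimensional, and $H$ preserves them and is bounded by a power of $P$. The drive changes $P$ by $\pm2$ and is bounded by a multiple of $P+1$. The propagator $U(t)$ therefore exists and preserves the domains of all powers of $P$, which justifies the differentiations below.

### A.1 Wick polynomials

We treat right-movers; left-movers form an independent copy. For $q>0$ put $u_q=\sqrt q\,b_q$ and $u_{-q}=u_q^\dagger$. There is no zero mode. In the state (5),

$$
\langle u_qu_{-q}\rangle=C(q)=\frac q{1-e^{-q/\theta}}=e^{q/2\theta}W(q),\qquad W(q)=\frac q{2\sinh(q/2\theta)} .
$$

At $\theta=0$, $C(q)=\max(q,0)$.

A *kernel of degree $n$* is a symmetric, continuous, polynomially bounded function on $\mathbb R^n$. For a finite sum $F=\sum_{n\ge1}f_n$ of kernels, define

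$$
B[F]=\sum_nL^{-\frac{n-1}2}\sum_{q_1+\dots+q_n=1}f_n\,(u_{q_1}\cdots u_{q_n})_{\rm W},
$$

$$
(F,F')=\frac1{C(1)}\sum_nn!\int_{\sum q_i=1}\overline{f_n}\,f_n'\prod_iC(q_i).
$$

The subscript W denotes Wick ordering with respect to $\varrho_{\rm th}$, and the measure is $\prod_{i<n}dq_i/2\pi$. We write $\|F\|^2=(F,F)$. Let $w_j$ be the degree-one kernel $q^j$, and $w=w_0$. Then $B[w]=b_k$ and $\|w\|=1$.

The first ingredient is a quantum central limit theorem of the type studied in [18].

**Lemma 1.** *As $L\to\infty$, thermal expectations of products of the $B[F]$ and their adjoints obey Wick's theorem, with*

$$
\langle B[F']B[F]^\dagger\rangle\to(n_{\rm th}+1)(F,F'),\qquad\langle B[F]^\dagger B[F']\rangle\to n_{\rm th}(F,F'),\qquad\langle B[F]B[F']\rangle=0.
$$

*Proof.* Expand in graphs whose vertices are the operators. Wick ordering forbids lines from a vertex to itself. A connected graph with $v$ vertices and $e$ lines has a prefactor $L^{v/2-e}$ and $e-v+1$ free momenta. It is thus $L^{1-v/2}$ times a Riemann sum.

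These sums are uniformly bounded. Indeed, $C(q)$ decays exponentially for negative $q$. The total momentum crossing between two consecutive operators is fixed, so the positive momenta are bounded by a constant plus the sum of the moduli of the negative ones.

Only components with $v=2$ therefore survive. They give the stated limits, using $C(-q)=e^{-q/\theta}C(q)$. ∎

Next we compute $[B[F],H]$ by Wick's theorem. In the commutator with the cubic term, one contraction gives a factor $C(q)-C(-q)=q$. Three contractions give zero, since $\prod C(q_i)=\prod C(-q_i)$ when $\sum q_i=0$. Two contractions give $C(q)C(q')-C(-q)C(-q')$, which equals

$$
J(q,q')=\frac{qq'}2\Big[\coth\frac q{2\theta}+\coth\frac{q'}{2\theta}\Big]=(q+q')\frac{W(q)W(q')}{W(q+q')} .
$$

Hence $[B[F],H]=B[\mathcal LF]$, where

$$
\mathcal L=D(\mathcal L_0-1)+\nu(\mathcal L_++\mathcal L_-). \tag{17}
$$

On a kernel of degree $n$, with Sym the average over permutations,

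$$
\begin{aligned}
\mathcal L_0f&=\Big(\sum_i q_i^3\Big)f,\\
\mathcal L_+f&=n\,{\rm Sym}\,(q_1+q_2)f(q_1+q_2,q_3,\dots,q_{n+1}),\\
\mathcal L_-f&=n(n-1)\,{\rm Sym}\int\frac{dq}{2\pi}J(q,q_1-q)\,f(q,q_1-q,q_2,\dots,q_{n-1}).
\end{aligned}
$$

A similar decomposition is used for the stochastic Burgers equation [19]. The identity $J(q,q')C(q+q')=(q+q')C(q)C(q')$ shows that $\mathcal L_-$ is adjoint to $\mathcal L_+$, so $\mathcal L$ is symmetric.

For $\theta>0$, $W(q)$ is comparable to $(1+|q|)e^{-|q|/2\theta}$. Treating $|q|\le2|p|$ and $|q|>2|p|$ separately gives

$$
|J(q,p-q)|\lesssim\frac{|p|(1+|p|)^3}{1+q^2}. \tag{18}
$$

At $\theta=0$, $J(q,p-q)$ vanishes unless $q$ lies between $0$ and $p$. At finite $L$ the integral in $\mathcal L_-$ is a Riemann sum. It converges locally uniformly under a polynomial bound, so the difference does not affect the limits in Lemma 1.

### A.2 From the undriven to the driven gas

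Fix a final time $t_0$. An *$\epsilon$-orbit* is a continuous, piecewise smooth family $F_t$ of finite sums of kernels such that

$$
\|F_0-w\|+\int_{-t_0}^{t_0}\|(\mathcal L-i\partial_t)F_t\|\,dt+\sup_{|t|\le t_0}|(w,F_t)-K(t)|\le\epsilon. \tag{19}
$$

We call $(\mathcal L-i\partial_t)F_t$ its defect. Since $\mathcal L$ is symmetric, $\|F_t\|=1+O(\epsilon)$, and the derivative of $(F_{s+\sigma},F_{t+\sigma})$ with respect to $\sigma$ involves only defects. Hence, for $|s|,|t|,|t-s|\le t_0$,

$$
(F_s,F_t)=K(t-s)+O(\epsilon). \tag{20}
$$

**Lemma 2.** *The theorem holds in any regime that admits $\epsilon$-orbits with $\epsilon\to0$.*

*Proof. Step 1: the Gaussian model.* Represent the fields $a^0_\pm(t)$, $0\le t\le t_0$, on the Fock space that they generate from a vacuum $\Omega$ [20]. Let $V^0(t)$ be (4) with $b_{\pm k}$ replaced by $a^0_\pm(t)$, and let $U^0$ be its propagator. Differentiating $U^0(s)^\dagger a^0_\pm(t)U^0(s)$ in $s$ shows that $a_\pm(t)=U^0(t)^\dagger a^0_\pm(t)U^0(t)$ solves (8).

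Since $V^0$ is quadratic, all moments of the number of quanta in $U^0(t)\Omega$ are bounded on $[0,t_0]$. Cutting this vector off at a large number of quanta therefore makes an arbitrarily small error in the Schrödinger equation. Below the cutoff, $V^0$ is bounded and polynomials in the fields applied to $\Omega$ are dense.

Approximate the time derivative of the truncated vector by a step function. For any $\epsilon'>0$, this gives polynomials $\Pi_t$ in finitely many $a^0_\pm(t_j)$ and their adjoints, piecewise linear in $t$, with

$$
\Pi_0=1,\qquad\int_0^{t_0}\|(i\partial_t-V^0)\Pi_t\Omega\|\,dt\le\epsilon'. \tag{21}
$$

In the units of each regime, $\Pi_t$ is held fixed while the limits are taken.

*Step 2: the interacting state.* The Hilbert–Schmidt operator $\Phi_t=U(t)\varrho_{\rm th}^{1/2}e^{iHt}$ purifies the driven state. It obeys the norm-preserving equation $i\partial_t\Phi=[H,\Phi]+V\Phi$.

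Define $\tilde\Phi_t=\tilde\Pi_t\varrho_{\rm th}^{1/2}$, where $\tilde\Pi_t$ is $\Pi_t$ with each $a^0_\pm(t_j)$ replaced by $B_\pm[F_{t_j-t}]$. Since $[H,\varrho_{\rm th}]=0$, the Leibniz rule splits $i\partial_t\tilde\Phi-[H,\tilde\Phi]-V\tilde\Phi$ into two parts.

- The first is a finite sum of products in which one factor is replaced by $B_\pm$ of a defect, or its adjoint. By Lemma 1 and (19), its time-integrated norm is $O(\epsilon)$ as $L\to\infty$.
- The second is the polynomial $(i\partial_t-V^0)\Pi_t$ with the same replacements, and with $b_{\pm k}$ in the drive. By Lemma 1 and (20), its norm tends to the integrand of (21) as $L\to\infty$ and then $\epsilon\to0$.

Duhamel's formula gives $\limsup\|\Phi_t-\tilde\Phi_t\|\le\epsilon'$. Likewise $\|U^0(t)\Omega-\Pi_t\Omega\|\le\epsilon'$.

By Lemma 1 and (20), the moments of any quadrature of $b_{\pm k}$ in $\tilde\Phi_t$ converge to those of the same quadrature of $a_\pm^0(t)$ in $\Pi_t\Omega$. The latter distribution has Gaussian tails and is determined by its moments, so the characteristic functions converge as well.

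Letting $\epsilon'\to0$, the characteristic function of the true reduced state converges pointwise to that of the Gaussian state. Pointwise convergence to the characteristic function of a state implies convergence in trace norm [21].

*Step 3: the moments.* It suffices to bound $\|N\Phi_t\|$ uniformly in $L$ and $\lambda$, where $N=b_k^\dagger b_k+b_{-k}^\dagger b_{-k}$.

Let $U_j$ be the part of $U(t)e^{iHt}$ that raises $P$ by $2j$. It is a Fourier coefficient of a unitary-valued function, so $\|U_j\|\le1$. The components

$$
\Phi^{(j)}=U_j\varrho_{\rm th}^{1/2}=e^{j/\theta}\varrho_{\rm th}^{1/2}U_j
$$

are orthogonal and satisfy $\|e^{N/4\theta}\Phi^{(j)}\|\lesssim e^{j/\theta}$. For $N>16|j|$ we have $N\le8\theta\,e^{N/4\theta}e^{-2|j|/\theta}$. Therefore

$$
\|N\Phi^{(j)}\|\le16|j|\,\|\Phi^{(j)}\|+O(e^{-|j|/\theta}).
$$

Setting $I^2=\sum_jj^2\|\Phi^{(j)}\|^2$, we obtain $\|N\Phi\|\le16I+O(1)$. At $\theta=0$ this follows directly from $N\le P=2j$.

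Only $V$ changes $j$, and it does so by $\pm1$. Hence $\dot I\le|G(t)|\,\|(N+1)\Phi\|$, and Gronwall's inequality gives the required bound. ∎

### A.3 Exponential kernels

It remains to construct the orbits. We multiply kernels by the symmetrised tensor product; thus $w^2$ is the constant 1 in two variables. The operators $\mathcal L_0$, $\mathcal L_+$ and $\mathcal P=\sum q_i$ are derivations of this product. The operator $\mathcal L_-$ is of second order:

$$
\mathcal L_-(XY)=X\mathcal L_-Y+Y\mathcal L_-X+2\{X,Y\}.
$$

The bracket is a derivation in each argument. On kernels of degree one,

$$
\{f,h\}(p)=\int\frac{dq}{2\pi}J(q,p-q)f(q)h(p-q).
$$

For $\phi$ of degree one, it follows that

$$
(\mathcal L-i\partial_t)(e^\phi X)=e^\phi\Big[(\mathcal L-i\partial_t)X+\big(D\mathcal L_0\phi+\nu\mathcal L_+\phi+\nu\{\phi,\phi\}-i\partial_t\phi\big)X+2\nu\{\phi,X\}\Big]. \tag{22}
$$

Write $X\simeq Y$ if $e^\phi X=e^\phi Y$ on the hyperplanes $\sum q_i=1$. Since $\mathcal P=1$ there,

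$$
(\mathcal P-1)X\simeq-(\mathcal P\phi)X. \tag{23}
$$

For estimates we use two further norms,

$$
|X|_2^2=\int_{\mathbb R^d}|X|^2\prod_iW(q_i)\frac{dq_i}{2\pi},\qquad|X|_*^2=\sup_p\int_{\sum q_i=p}|X|^2\prod_iW(q_i),
$$

where $d\ge1$ is the degree. Both are finite for every kernel. At $\theta=0$ we take $W(q)=q$ on $[0,1]$ and zero elsewhere in these definitions.

Symmetrisation does not increase these norms, so Fubini's theorem gives

$$
|YX|_*\le|Y|_2|X|_*,\qquad\|e^\phi X\|^2\lesssim|X|_*^2\sum_{n\ge0}\frac{(n+d)!}{(n!)^2}|\phi|_2^{2n}. \tag{24}
$$

This series converges for every $\phi$, even with extra powers of $n$. At fixed $\lambda$ we can therefore truncate $e^\phi$ at a finite degree, with an arbitrarily small change in (19). This is done before taking $L\to\infty$.

### A.4 The dispersive regime

Set $D=1$ and $\nu=\lambda$, so that $t_0=O(\lambda^{-2})$. Constants below depend only on $\theta$ and $\Gamma t_0$. Define

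$$
\kappa=\frac{2\lambda}3,\qquad y(q)=e^{3iqt-q^2/\lambda^2},\qquad\phi(q)=\kappa\,\frac{1-y(q)}q,
$$

$$
F_t=K(t)\,e^\phi\,(w+\kappa^2Q),\qquad Q=-\frac1{2(M-i\eta)},\qquad M=q_1^3+q_2^3+q_3^3-1,
$$

with $\eta=\lambda^{4/5}$. The factor $e^\phi$ is the phase that the phonon accumulates as it crosses thermal sound waves. It implements the phase drift described in [5], and resembles the gauge transformations used for dispersive equations [22].

We have $|\phi(q)|\lesssim\lambda/(|q|+\lambda^2)$, and hence

$$
|\phi|_2\lesssim1,\qquad\int\frac{|\phi(q)|\,dq}{1+q^2}\lesssim\lambda\ln\frac1\lambda. \tag{25}
$$

At $t=0$, $|\phi|_2=O(\lambda^{1/2})$, so $\|F_0-w\|=O(\lambda^{1/2})$. Also $(w,F_t)=K(t)$ exactly. By (24), it remains to estimate the factor multiplying $e^\phi$ in the defect, in the norm $|\cdot|_*$.

*Cancellation at first order.* With $\tilde y(q_1,q_2)=y(q_1+q_2)$,

$$
\mathcal P\phi=\kappa(w-y),\qquad i\partial_t\phi=3\kappa y,\qquad\mathcal L_0\phi=\kappa(w_2-q^2y),
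$$

$$
\mathcal L_+\phi=\kappa(w^2-\tilde y),\qquad\mathcal L_+w=2ww_1 .
$$

For $X=w$, the square bracket in (22) is therefore

$$
Z=w_3-w+3\kappa ww_1+\kappa(w_2-q^2y-3y)w+\tfrac32\kappa^2(w^2-\tilde y)w+\lambda\{\phi,\phi\}w+2\lambda\{\phi,w\}.
$$

Put $h=w_1+2w$ and apply (23) three times:

$$
\begin{aligned}
w_3-w&=(\mathcal P-1)(w_2+w_1+w)\simeq-\kappa(w-y)(w_2+w_1+w),\\
2ww_1-w^2&=(\mathcal P-1)w^2\simeq-\kappa(w-y)w^2,\\
y(w_2+w_1-2w)&=(\mathcal P-1)(yh)-(qy)h\simeq-\kappa(w-y)yh-(qy)h .
\end{aligned}
$$

Substituting these in turn gives

$$
Z\simeq\tfrac12\kappa^2w^3+2\lambda\{\phi,w\}+Z_1, \tag{26}
$$

$$
Z_1=\kappa^2\big[yw^2-\tfrac32\tilde yw-(w-y)yh\big]-\kappa\big[(q^2y)w+(qy)h\big]+\lambda\{\phi,\phi\}w .
$$

Here $|\tilde y|_2=O(\lambda^{1/2})$ and $|q^jy|_2=O(\lambda^{j+1/2})$. Moreover,

$$
|p\,\phi(q)\phi(p-q)|\le2\kappa\big(|\phi(q)|+|\phi(p-q)|\big),
$$

so (18) and (25) give $|\{\phi,\phi\}(p)|\lesssim\lambda^2\ln(1/\lambda)(1+|p|)^3$. Every term of $Z_1$ is thus $O(\lambda^{5/2})$ by (24).

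*The rate and the shift.* We need the principal-value integral

$$
{\rm PV}\!\int\Big[\coth\frac q{2\theta}+\coth\frac{p-q}{2\theta}\Big]\cos\big((2q-p)s\big)\,dq=4\pi\theta\coth(2\pi\theta s)\sin ps, \tag{27}
$$

which follows from the Fourier transform of $\coth$. Its value at $s=0$ is $2p$. Symmetrising under $q\leftrightarrow p-q$ then gives ${\rm PV}\!\int J(q,p-q)\,dq/q=p^2/2$.

Next, $J(q,q')=qS(q')+q'S(q)$, where $S(q)=\frac q2\coth(q/2\theta)$ satisfies $S(0)=\theta$ and $|S'|\le\frac12$. Hence $|J(q,p-q)-\theta p|\le|pq|$. Since ${\rm PV}\!\int y\,dq/q=i\pi\,{\rm erf}(3\lambda t/2)$, we find

$$
2\lambda\{\phi,w\}(p)=\delta\,p^2-\frac{i\Gamma}2\,p\;{\rm erf}\frac{3\lambda t}2+O(\lambda^3|p|),
$$

with $\delta$ and $\Gamma$ as in (6).

By (23), replacing $w_1$ and $w_2$ by $w$ in this expression costs $O(\lambda^3)$. The result cancels the term $-i\dot K/K=-\delta+\frac{i\Gamma}2\,{\rm sgn}\,t$, up to a remainder of size $\lambda^2\,{\rm erfc}(3\lambda|t|/2)$. The time integral of that remainder is $O(\lambda)$.

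*The cubic term.* The kernel $\kappa^2Q$ contributes $\kappa^2MQ$ to (22). By (18), (25) and $|Q|\le1/2\eta$, all its other contributions to the defect are bounded by $\lambda^3/\eta$ times a fixed polynomial. Combining it with the first term of (26) leaves

$$
\kappa^2\Big(\frac12w^3+MQ\Big)=-\frac{i\kappa^2\eta}{2(M-i\eta)} .
$$

On the plane $\sum q_i=p$ with $q_3$ fixed, $M=\frac34(p-q_3)(q_1-q_2)^2+{\rm const}$. Uniformly in the constant,

$$
\int\frac{\eta^2\,d(q_1-q_2)}{M^2+\eta^2}\lesssim\Big(\frac\eta{|p-q_3|}\Big)^{1/2}.
$$

The right-hand side is integrable against $W(q_3)$, uniformly in $p$. The remaining cubic term is therefore $O(\lambda^2\eta^{1/4})$.

Collecting the estimates and integrating over $|t|\le t_0$ gives

$$
\epsilon\lesssim\lambda^{1/2}+\eta^{1/4}+\lambda/\eta\lesssim\lambda^{1/5}.
$$

This proves case (A).

### A.5 The fermionic regime

Here the orbit is the bosonised form of a particle–hole operator [15,16], which we check directly. With $s=\omega_*t$, take

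$$
\phi(q)=-2i\sqrt{2\pi}\,\frac{\sin qs}q,\qquad F_t=A(s)\,(e^\phi-1),\qquad A(s)=\frac{i\sqrt{\pi/2}\;\theta}{\sinh2\pi\theta s}.
$$

This family is smooth at $t=0$, with $F_0=w$, and $(w,F_t)$ equals (7). The constant term has no support on $\sum q_i=1$, so (22) applies with $X=1$.

Let $h(q)=2\cos qs$. Using $\nu=\sqrt{2\pi}\,\omega_*$, (23) and (27), we find

$$
i\partial_t\phi=\nu h,\qquad\mathcal L_+\phi=(\mathcal P\phi)h\simeq(1-q)h,\qquad\{\phi,\phi\}=qh-4\pi\theta\coth(2\pi\theta s)\sin qs .
$$

Equation (23) with $X=1$ gives $\mathcal P\phi\simeq1$, that is, $\sin qs\simeq i/(2\sqrt{2\pi})$. Therefore

$$
\nu\mathcal L_+\phi+\nu\{\phi,\phi\}-i\partial_t\phi\simeq-2\pi i\theta\omega_*\coth(2\pi\theta s).
$$

This cancels $-i\partial_tA/A$ exactly.

The only defect is $D(\mathcal L_0-1)F_t$. Since $A\phi$ is bounded, (24) shows that its norm is $O(D)$ for bounded $s$. Thus $\epsilon=O(D/\omega_*)=O(1/\lambda)$, which proves case (B).

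### A.6 Zero temperature

At $\theta=0$ the scalar product is supported on the simplices $q_i>0$, $\sum q_i=1$. There $\|\mathcal L_0-1\|\le1$. For $f$ of degree $n$,

$$
\mathcal L_+f=\frac2{n+1}\sum_{i<j}(q_i+q_j)f(q_i+q_j,\dots).
$$

Since $\sum_{i<j}q_iq_j\le\frac12$, the Cauchy–Schwarz inequality gives

$$
|\mathcal L_+f|^2\le\frac2{(n+1)^2}\sum_{i<j}\frac{(q_i+q_j)^2}{q_iq_j}\,|f(q_i+q_j,\dots)|^2 .
$$

Integrating at fixed $q_i+q_j$ yields

$$
\|\mathcal L_+f\|^2\le\frac1{2\pi}\Big(f,\sum_iq_i^2\,f\Big)\le\frac{\|f\|^2}{2\pi}.
$$

The bound is independent of $n$, and it also holds for the adjoint $\mathcal L_-$. Hence $\mathcal L$ is bounded, and the partial sums of the Taylor series of $e^{-i\mathcal Lt}w$ are $\epsilon$-orbits with $\epsilon\to0$. This proves case (C) and completes the proof of the theorem. ∎
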